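\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\Sk}{\mathcal S}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\Z}{\mathcal Z}
\newcommand{\A}{\mathbf A}
\newcommand{\BB}{\mathbb B}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\St}{St}

\title{Greedy polyominoes and return probabilities\\ on hyperbolic Voronoi tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

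\begin{abstract}
Consider the Voronoi tiling generated by a Poisson process in hyperbolic space $\HH^d$, and let $p_{2t}$ be the return probability of simple random walk on one of its two natural graphs. We find the almost sure order of $-\log p_{2t}$. On the Delaunay graph it is $t^{1/3}(\log t)^{2/3}$ for $d=2$ and $t^{1/4}(\log t)^{3/4}$ for $d\ge3$. The latter holds in every nonamenable manifold of bounded geometry of dimension at least three. On the $1$-skeleton of the tiling it is $t^{1/(q+2)}(\log t)^{(q+1)/(q+2)}$, where $q=\lceil d/2\rceil$. Benjamini, Paquette and Pfeffer asked whether Vir\'ag's bound $\exp(-\alpha t^{1/3})$ extends to stationary random graphs with anchored expansion. Our results decide the validity of that bound for hyperbolic Voronoi tilings, and a separate example shows that the general answer is negative. The main tool is a family of estimates for greedy polyominoes.
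\end{abstract}

\section{Introduction}

Random walks on graphs with anchored expansion were analysed by Vir\'ag \cite{Virag}. Such a graph may contain arbitrarily deep traps, as long as deep traps are far from the root. Vir\'ag proved that, if the degrees are bounded, then for every vertex $x$ and all large $t$,
\begin{equation}\label{virag}
\sup_y p_t(x,y)\le \exp(-\alpha t^{1/3})
\end{equation}
for some $\alpha>0$. Benjamini, Paquette and Pfeffer \cite{BPP} proved anchored expansion for the two graphs of the Poisson--Voronoi tiling of $\HH^2$. These are its $1$-skeleton, which is $3$-regular, and its Delaunay graph, whose degrees are unbounded. They showed that stationarity and exponential growth can replace bounded degree in Vir\'ag's theorem on speed. Among their open questions, they asked whether \eqref{virag} also extends to stationary random graphs with anchored expansion.

Later work gave positive speed in symmetric spaces \cite{Paquette}, a vertex-counting form of anchored expansion in $\HH^d$ \cite{BKP}, and results on the speed and the harmonic measure \cite{CLP,Sakamoto}. The exponent $1/3$ is also known for hyperbolic half-planar triangulations \cite{ANR}. As far as we know, \eqref{virag} had not been established for the Delaunay graph even in $\HH^2$, and the order of the return probability was not known for either graph in any dimension.

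The purpose of this paper is to determine that order. Here is what Theorems \ref{thmD} and \ref{thmS} give in hyperbolic space.

\begin{corollary}
Consider the Poisson--Voronoi tiling of $\HH^d$, at any intensity, and put $q=\lceil d/2\rceil$. Almost surely, as $t\to\infty$, the probability $p_{2t}$ that simple random walk is at its starting point at time $2t$ satisfies
\[
-\log p_{2t}\asymp
\begin{cases}
t^{1/3}(\log t)^{2/3}&\text{on the Delaunay graph, if }d=2,\\
t^{1/4}(\log t)^{3/4}&\text{on the Delaunay graph, if }d\ge3,\\
t^{1/(q+2)}(\log t)^{(q+1)/(q+2)}&\text{on the $1$-skeleton.}
\end{cases}
\]
\end{corollary}

Thus \eqref{virag} holds, with a logarithmic gain, in dimension two, and fails for both graphs in every higher dimension. Proposition \ref{propG} answers the general question of \cite{BPP} in the negative. We do not identify the constants in the exponents.

The exponents have a simple origin. Any pattern of $n$ points, prescribed with polynomial precision, occurs within distance $O(n\log n)$ of the origin. One can arrange such a pattern as a dense cluster at the end of a corridor of length $n$, and it then holds the walk for a time $n^\beta$, with $\beta$ depending on the graph. Balancing $n\log n$ against $t/n^\beta$ gives the rates above. Most of the work is to prove that no other part of the tiling does better.

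For this we use the idea of Pimentel and Rossignol \cite{PR}. They control all connected unions of Euclidean Voronoi tiles at once, by covering them with lattice animals of boxes and treating each level of the weights separately, following the chaining argument of \cite{CGGK}. We carry this scheme over to spaces of exponential growth.

Section \ref{secdef} contains the definitions and the statements. The estimates on polyominoes are proved in Section \ref{secproof} and applied to random walks in Section \ref{secapp}. The proof of the chaining lemma and two geometric lemmas are left to the appendix.

\section{Definitions and main results}\label{secdef}

\subsection{The tiling and its polyominoes}

Throughout, $M$ is a complete connected Riemannian manifold of dimension $d\ge2$, with a base point $0$. We assume that it has \emph{bounded geometry}: its sectional curvature is bounded and its injectivity radius is positive. We also assume that it is \emph{nonamenable}: for some $h>0$, every compactly supported Lipschitz function satisfies $\int|\nabla f|\ge h\int|f|$. Examples are $\HH^d$, all symmetric spaces of noncompact type, and their products with Euclidean spaces.

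Let $\N$ be a Poisson process on $M$ whose intensity $\mu$ satisfies $c_\mu^{-1}\vol\le\mu\le c_\mu\vol$. The letters $c,C$ denote positive deterministic constants that depend only on $M$ and $c_\mu$ and may change from line to line.

Put $\rho(x)=\dist(x,\N)$. The \emph{tile} of $v\in\N$ is $C_v=\{x:\dist(x,v)=\rho(x)\}$. It is star-shaped about $v$. The \emph{Delaunay graph} $\D$ has vertex set $\N$, with $u\sim v$ when $u\ne v$ and $C_u\cap C_v\neq\emptyset$. Almost surely this is the same as sharing a face (Lemma \ref{lemplanar}). The root $o$ is the point of $\N$ nearest to $0$, and $\BB_L$ is the ball of radius $L$ about $o$ in the graph metric.

For a set $S$ of vertices of a graph, $\partial S$ is its outer vertex boundary and $\overline S=S\cup\partial S$. A \emph{polyomino} is a finite connected set of vertices of $\D$. We write $\Pi_L$ for the family of polyominoes that contain $o$ and have at most $L$ vertices.

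\begin{theorem}\label{thmP}
Almost surely $\D$ is locally finite and the following hold for all large $L$, all $P\in\Pi_L$ and all $D\ge2$.
\begin{itemize}
\item[(a)] $|\overline P|\le CL$.
\item[(b)] At most $CL/\log D$ vertices of $P$ have degree $D$ or more.
\item[(c)] Every $K\subset P$ with $|\partial K|\le L/D$ satisfies $|K|\le CL/\log D$.
\item[(d)] Every point of $\N$ within distance $L$ of $0$ belongs to $\BB_{CL}$.
\end{itemize}
\end{theorem}

In $\HH^d$, the case $K=P$ of (c) is the anchored expansion proved in \cite{BKP} from density and vacancy conditions. Here we need the dependence on $D$, up to powers of $L$.

\subsection{The random walks}

Let $p_t(x,y)$ denote the transition probabilities of simple random walk on the graph under consideration, and put
\[
\psi_\beta(t)=t^{1/(\beta+1)}(\log t)^{\beta/(\beta+1)}.
\]
We are interested in the pair of bounds
\begin{equation}\label{main}
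p_{2t}(x_0,x_0)\ge e^{-C\psi_\beta(t)}
\qquad\text{and}\qquad
\sup_yp_t(x_0,y)\le e^{-c\psi_\beta(t)} .
\end{equation}

\begin{theorem}\label{thmD}
If $d\ge3$, let $\beta=3$. If $d=2$, assume that $M$ is simply connected and let $\beta=2$. Almost surely, the walk on $\D$ started at $x_0=o$ satisfies \eqref{main} for all large $t$.
\end{theorem}

When $M=\HH^d$, the tiles are almost surely compact simple convex polytopes. Their vertices and edges form a $(d+1)$-regular graph $\Sk$, the \emph{skeleton}. We identify a vertex of $\Sk$ with the set of the $d+1$ points of $\N$ whose tiles contain it, and call this set a \emph{simplex}. Two simplices are adjacent when they share $d$ points.

\begin{theorem}\label{thmS}
Let $M=\HH^d$ and $\beta=\lceil d/2\rceil+1$. Almost surely, the walk on $\Sk$ started at a simplex $x_0$ containing $o$ satisfies \eqref{main} for all large $t$.
\end{theorem}

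Following \cite{BPP}, a rooted graph has \emph{positive anchored expansion} if there is $i>0$ such that at least $i\sum_{v\in S}\deg v$ edges leave every sufficiently large finite connected set $S$ containing the root. A random rooted graph is \emph{stationary} if its law is unchanged when the root takes a step of simple random walk.

\begin{proposition}\label{propG}
There is a stationary random tree, with finite mean degree, at most exponential growth and positive anchored expansion, whose root $x_0$ almost surely satisfies $p_{2t}(x_0,x_0)\ge t^{-C}$ for all large $t$.
\end{proposition}

\section{Proof of the estimates on polyominoes}\label{secproof}

Two difficulties arise when the method of \cite{PR} is moved to $M$. First, a neighbourhood of a large empty ball may have far more volume than the ball, so enlarging the empty regions is too costly. We shrink them by a constant instead, and obtain an animal that consists mostly of empty boxes unless it is short. Second, we need the factor $1/\log D$. It comes from showing that the vertices to be counted lie in a set of small volume, taken from a family with few members.

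Write $B(x,s)$ for open balls and $X^s=\{x:\dist(x,X)<s\}$. We use three standard facts. Bounded geometry gives a constant $b>0$ such that
\begin{equation}\label{G1}
cs^d\le\vol B(x,s)\le Cs^d\quad(s\le1),\qquad \vol B(x,s)\le Ce^{bs}\quad(s>0).
\end{equation}
For bounded $X$, nonamenability applied to $(1-\dist(\cdot,X^s)/\varepsilon)_+$ gives $\vol X^{s+\varepsilon}\ge(1+h\varepsilon)\vol X^s$. Hence
\begin{equation}\label{G2}
\vol X^{s'}\ge e^{h(s'-s)}\vol X^s\qquad(0<s\le s').
\end{equation}
For finite $Y$, the Bishop--Gromov inequality, applied in each of the star-shaped Voronoi tiles of $Y$, gives
\begin{equation}\label{G3}
\vol Y^{s+\eta}\le(1+C\eta)\vol Y^s\qquad(s\ge1,\ 0<\eta\le2).
\end{equation}

\subsection{Renormalization: from polyominoes to lattice animals}

Let $r\ge2$, and let $\Z\ni0$ be a maximal set of \emph{sites} at mutual distances at least $r$. The \emph{boxes} $B(z,r)$, $z\in\Z$, cover $M$. Join two sites if their distance is less than $2r$. This graph has maximal degree $\Delta\le Ce^{3br}$. An \emph{animal} is a finite connected set of sites. At most $(e\Delta)^m$ animals of size $m$ contain $0$.

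Call $z$ \emph{bad} if $B(z,r/2)\cap\N=\emptyset$. These events are independent, and by \eqref{G2} each has probability at most $\pi=\exp(-ce^{hr/2})$. Fix $r$ so large that $2e\Delta\sqrt\pi\le e^{-1}$. Constants may depend on $r$ from now on. A union bound and the Borel--Cantelli lemma show that, almost surely, for all large $m$,
\begin{equation}\label{half}
\text{every animal of size $m$ containing $0$ has fewer than $m/2$ bad sites.}
\end{equation}

Let $\Phi_m$ be the family of animals that contain $0$ and have at most $m$ sites. For $X\subset M$, let $\A(X)$ be the set of sites whose boxes meet $X$. This is an animal when $X$ is bounded and connected. For a set $\A$ of sites, let $\Bl(\A)$ be the union of its boxes. The \emph{flower} $F(X)$ is the union of the closed balls with centre $x\in X$ and radius $\rho(x)$.

\begin{lemma}\label{lemflower}
Almost surely the following holds for all large $L$. If $X\ni0$ is compact and connected, and $X\cap\{\rho<2r\}$ is covered by $L$ balls of radius $2r$, then $\A(F(X))\in\Phi_{CL}$.
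\end{lemma}

\begin{proof}
Let $F_0$ be the union of $X$ and the closed balls with centre $x$ and radius $\rho(x)-2r$, over $x\in X$ with $\rho(x)\ge2r$. It is bounded and connected, and $\rho\ge2r$ on these balls. A site whose box meets $\{\rho\ge2r\}$ is bad. So every site of $\A(F_0)$ that is not bad has a box meeting $X\cap\{\rho<2r\}$, and there are at most $CL$ such sites. By \eqref{half}, $|\A(F_0)|\le CL$ for large $L$. Since $F(X)\subset F_0^{3r}$, we get $|\A(F(X))|\le C|\A(F_0)|$.
\end{proof}

In particular every tile is bounded. Indeed, let $X$ be the union of a geodesic from $0$ to $v$ and the part of $C_v$ within distance $s$ of $v$. The lemma applies with a value of $L$ that does not depend on $s$. It follows that $\D$ is locally finite. It is also infinite and connected.

\subsection{The chaining lemma}

The next lemma is proved in Section \ref{secchain}. As in \cite{CGGK,PR}, each level $R$ has its own covering.

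\begin{lemma}\label{lemchain}
Almost surely the following hold for all large $m$ and all $\A\in\Phi_m$.
\begin{itemize}
\item[(i)] If $R\ge0$ and $\A'\subset\A$ has at most $me^{-R}$ sites, then $|\N\cap\Bl(\A')|\le Cm/(1+R)$.
\item[(ii)] For each integer $R\in[2,m]$, at most $Cm/R$ points of $\N$ are at distance exactly $R$ from some $x$ such that $B(x,R)\subset\Bl(\A)\setminus\N$.
\end{itemize}
\end{lemma}

\subsection{Proof of Theorem \ref{thmP}}

For $K\subset\N$ put $U(K)=\bigcup_{v\in K}C_v$. Let $P\in\Pi_L$. Then $U(P)$ satisfies the hypothesis of Lemma \ref{lemflower}, with the balls centred at the points of $P$. So $\A:=\A(F(U(P)))$ belongs to $\Phi_m$, where $m=\lceil CL\rceil$.

\emph{Proof of (a) and (d).} The flower of $U(P)$ contains $\overline P$, so (a) follows from Lemma \ref{lemchain}(i) with $R=0$. For (d), let $X$ be a minimizing geodesic from $0$ to $v\in\N$, of length at most $L$. The points whose tiles meet $X$ form a polyomino containing $o$ and $v$. They lie in $F(X)$, so there are at most $CL$ of them.

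\emph{Proof of (b).} Let $R\in[2,m]$ be an integer. If $v\in P$ and $C_v\not\subset B(v,R)$, there is $x\in C_v$ with $\dist(x,v)=\rho(x)=R$. By Lemma \ref{lemchain}(ii), at most $CL/R$ vertices are of this kind.

Call a site of $\A$ \emph{crowded} if its box contains at least $e^{(2b+1)R}$ points of $\N$. The boxes have bounded overlap and $|\N\cap\Bl(\A)|\le CL$, so there are at most $CLe^{-(2b+1)R}$ crowded sites. At most $CLe^{-R}$ sites of $\A$ are within distance $2R+2r$ of a crowded site. By Lemma \ref{lemchain}(i), their boxes contain at most $CL/R$ points.

Let $v\in P$ be in neither of these two exceptional sets. Its neighbours lie in $B(v,2R)\cap\Bl(\A)$, which is covered by $Ce^{2bR}$ boxes of $\A$, none of them crowded. Thus $\deg v\le Ce^{(4b+1)R}$. Taking $R$ to be a small multiple of $\log D$ proves (b) when $D$ is larger than a constant and at most $CL$. For smaller $D$ the claim is trivial, and for larger $D$ it follows from (a).

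\emph{Proof of (c).} We claim that for every $s>0$,
\begin{equation}\label{incl}
K^s\subset U(K)\cup(\partial K)^s .
\end{equation}
Let $x\notin U(K)$, and suppose that $\dist(x,v)<s$ for some $v\in K$. Let $y$ be the last point of $U(K)$ on a minimizing geodesic from $v$ to $x$. Then $y\in C_w$ for some $w\in\partial K$, and
\[
\dist(x,w)\le\dist(x,y)+\rho(y)\le\dist(x,y)+\dist(y,v)<s .
\]
This proves \eqref{incl}. Take $s=1+b^{-1}\log D$. By \eqref{G1} and \eqref{incl}, $\vol K^s\le\vol\Bl(\A)+CD|\partial K|\le CL$. By \eqref{G2},
\[
|\A(K)|\le C\vol K^1\le CLD^{-h/b}.
\]
Since $\A(K)\subset\A$, Lemma \ref{lemchain}(i) gives $|K|\le CL/\log D$. \qed

\subsection{Consequences for the Delaunay graph}

From now on we work on the almost sure event of Theorem \ref{thmP}. We take $L$ to be a large integer and write
\[
L_*=L/\log L .
\]
A set of vertices is \emph{linked} if it is connected under steps of graph distance at most two. Distinct linked components of a set have disjoint closures.

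\begin{lemma}\label{lemiso}
Every $P\in\Pi_L$ satisfies $\sum_{v\in P}\deg v\le CL_*^2$. Every $S\subset\BB_L$ satisfies $|S|\le CL_*|\partial S|$.
\end{lemma}

\begin{proof}
By (a) and (b), at most $CL_*$ vertices of $\overline P$ have degree at least $\sqrt L$. So at most $CL_*^2+CL^{3/2}$ edges meet $P$.

For the second claim we may assume that $S$ is linked and $1\le|\partial S|\le|S|$. Then $\overline S$, together with a geodesic from $o$ to $S$, belongs to $\Pi_{L'}$ with $L'=L+2|S|$. By (c),
\[
|S|\log(L'/|\partial S|)\le CL' .
\]
If $|S|\ge L$, this gives $|S|\le C|\partial S|$. If $|S|<L$ and $|\partial S|\le\sqrt L$, it gives $|S|\le CL_*$. In the remaining case $|S|\le\sqrt L\,|\partial S|$.
\end{proof}

The next proof uses Vir\'ag's isolated cores \cite[Section 3]{Virag}, with the vertex boundary in place of the edge boundary.

\begin{lemma}\label{lemgood}
There are constants $D\ge2$ and $\eta\in(0,1]$ such that, almost surely, some set $\G\subset\N$ has the following properties.
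\begin{itemize}
\item[(i)] All vertices of $\G$ have degree less than $D$.
\item[(ii)] Every finite $S\subset\G$ satisfies $|\G\cap\partial S|\ge\eta|S|$.
\item[(iii)] For all large $L$ and all $P\in\Pi_L$, we have $|P\setminus\G|\le L/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $D$ be a large constant, $\eta=1/\log D$, and $V=\{v:\deg v<D\}$. For finite $S\subset V$ put
\[
I(S)=\eta|S|-|V\cap\partial S|=(1+\eta)|S|-|V\cap\overline S| .
\]
Call $K$ a \emph{core} if $I(K)>I(K')$ for every proper subset $K'$ of $K$. The function $I$ is supermodular. So for a core $K$ and any $S$,
\[
I(S\cup K)-I(S)\ge I(K)-I(S\cap K)\ge0,
\]
with strict inequality unless $K\subset S$. Using this twice shows that the union of two cores is a core. Since $I$ is additive over linked components, the linked components of a core are cores. Let $A$ be the union of all cores, and put $\G=V\setminus A$. Then (i) holds.

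For (ii), choose a core $K$ containing the finite set $A\cap\overline S$. Let $K'$ be an inclusion-minimal maximizer of $I$ among the subsets of $S\cup K$. It is a core, so $K'\subset K$ and $I(S\cup K)\le I(K')\le I(K)$. This reads $(1+\eta)|S|\le|V\cap\overline S\setminus\overline K|$, and the right side is at most $|\G\cap\overline S|$.

For (iii), choose a linked core through each point of $P\cap A$, and let $K$ be their union. Adding at most $|K|$ connecting vertices to $P\cup K$ gives some $Q\in\Pi_{L'}$, where $L'=L+2|K|$. Since $I(K)\ge0$, parts (a) and (b) of Theorem \ref{thmP} give
\[
|\partial K|\le\eta|K|+|\overline Q\setminus V|\le CL'/\log D .
\]
By (c), $|K|\le L'/6$ when $D$ is large enough, that is, $|K|\le L/4$. By (b), we also have $|P\setminus V|\le L/4$ when $D$ is large enough.
\end{proof}

\section{Applications to random walks}\label{secapp}

\subsection{Three lemmas on general graphs}

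Consider an infinite, connected, locally finite graph. All functions below are finitely supported. Put $\E(f)=\sum_{\{u,v\}}(f(u)-f(v))^2$, where the sum runs over the edges. With $\langle f,g\rangle=\sum_v\deg(v)f(v)g(v)$, the transition operator $\mathsf P$ is self-adjoint and $\langle f,\mathsf Pf\rangle=\langle f,f\rangle-\E(f)$.

The first lemma is a form of Alon's inequality \cite{Alon}. It needs neither connectedness nor a bound on the degrees.

\begin{lemma}\label{lemalon}
Let $0<\eta\le1$, and suppose that $|\partial S|\ge\eta|S|$ for every subset $S$ of the support of $f$. Then $\sum_vf(v)^2\le9\eta^{-2}\E(f)$.
\end{lemma}

\begin{proof}
We may assume that $f\ge0$. Let $g(v)$ be the maximum of $f$ over $v$ and its neighbours. Then $\{g>s\}=\overline{\{f>s\}}$, so $\sum g^2\ge(1+\eta)\sum f^2$. Also $\sum(g-f)^2\le\E(f)$, because each nonzero term is the contribution of an edge whose lower endpoint is $v$. The triangle inequality gives $(\sqrt{1+\eta}-1)^2\sum f^2\le\E(f)$.
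\end{proof}

\begin{lemma}\label{lemupper}
Let $W$ and $\Lambda\ni x_0$ be sets of vertices, and let $\varepsilon,\gamma>0$. Assume the following.
\begin{itemize}
\item[(i)] $\varepsilon\sum_{v\in W}\deg(v)f(v)^2\le\E(f)$ for every $f$.
\item[(ii)] $\gamma\langle f,f\rangle\le\E(f)$ for every $f$ supported in $\Lambda$.
\item[(iii)] Every path from $x_0$ that leaves $\Lambda$ contains at least $k$ distinct vertices of $W$.
\end{itemize}
Then $p_t(x_0,y)\le\sqrt{\deg y}\,\big((1-\gamma)^t+(1+\varepsilon)^{1-k}\big)$ for all $y$ and all $t\ge1$.
\end{lemma}

\begin{proof}
The norm of a self-adjoint operator with nonnegative entries is the supremum of its quadratic form over nonnegative unit vectors. By (ii), the restriction of $\mathsf P$ to $\Lambda$ therefore has norm at most $1-\gamma$. This bounds the contribution of the paths that stay in $\Lambda$.

Let $w=1+\varepsilon\mathbf 1_W$ and $T=w^{1/2}\mathsf Pw^{1/2}$. For $f=w^{1/2}g$, assumption (i) gives
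\[
\langle g,Tg\rangle=\langle g,g\rangle+\varepsilon\sum_{v\in W}\deg(v)g(v)^2-\E(f)\le\langle g,g\rangle .
\]
So $\|T\|\le1$ and $T^t(x_0,y)\le\sqrt{\deg y}$. By (iii), a path that leaves $\Lambda$ contributes to $T^t(x_0,y)$ at least $(1+\varepsilon)^{k-1}$ times its probability.
\end{proof}

\begin{lemma}\label{lemlower}
Let $f\ne0$ have support $S$ and satisfy $\E(f)\le\gamma\langle f,f\rangle$, with $\gamma<1$. Suppose that each $x\in S$ is joined to $x_0$ by a path that the walk follows, in each direction, with probability at least $a$. Then $p_{2t}(x_0,x_0)\ge a^2(1-\gamma)^{2t}/|S|$.
\end{lemma}

\begin{proof}
By Jensen's inequality for the spectral measure, $\langle f,\mathsf P^{2t}f\rangle\ge(1-\gamma)^{2t}\langle f,f\rangle$. The restriction of $\mathsf P^{2t}$ to $S$ is positive semidefinite, so its trace is at least $(1-\gamma)^{2t}$. Hence $p_{2t}(x,x)\ge(1-\gamma)^{2t}/|S|$ for some $x\in S$. Return probabilities are nonincreasing along even times. If the path to $x$ has length $j$, we get $p_{2t}(x_0,x_0)\ge p_{2t+2j}(x_0,x_0)\ge a^2p_{2t}(x,x)$.
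\end{proof}

For each of our two graphs we shall check the hypotheses of Lemma \ref{lemupper} with
\begin{equation}\label{param}
\varepsilon=c,\qquad\gamma=cL_*^{-\beta},\qquad k\ge cL .
\end{equation}
The upper bound in \eqref{main} then follows by taking $L=\lceil\psi_\beta(t)\rceil$, for which $tL_*^{-\beta}\asymp L$. The factor $\sqrt{\deg y}$ is harmless: in $\D$, a vertex reachable in $t$ steps has degree at most $Ct$, by Theorem \ref{thmP}(a).

\subsection{The upper bound on the Delaunay graph}

Take $W=\G$ and $\Lambda=\BB_L$. Lemma \ref{lemalon}, applied to the graph induced on $\G$, gives
\begin{equation}\label{hardy}
\sum_{v\in\G}f(v)^2\le C\sum_{\{u,v\}\subset\G,\ u\sim v}(f(u)-f(v))^2 .
\end{equation}
The degrees on $\G$ are bounded, so hypothesis (i) holds. A path that leaves $\BB_L$ contains a member of $\Pi_L$ with exactly $L$ vertices, and at least $L/2$ of these are in $\G$. This is hypothesis (iii).

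For hypothesis (ii), let $f$ be supported in $\BB_L$. By Lemmas \ref{lemiso} and \ref{lemalon}, $\sum f^2\le CL_*^2\E(f)$. Orient the edges meeting $\BB_L$, and let $\Delta_L$ be the largest out-degree in $\BB_L$. For an edge from $u$ to $v$ we have $f(u)^2+f(v)^2\le3f(u)^2+2(f(u)-f(v))^2$. Therefore
\[
\langle f,f\rangle\le3\Delta_L\sum f^2+2\E(f)\le C\Delta_LL_*^2\,\E(f).
\]
If $d=2$, the graph is planar by Lemma \ref{lemplanar}, so we can arrange that $\Delta_L\le5$.

If $d\ge3$, orient each edge towards an endpoint of larger degree, breaking ties arbitrarily. Let $v\in\BB_L$. Either $\deg v<\sqrt L$, or all out-neighbours of $v$ have degree at least $\sqrt L$. In the second case they lie in $\overline P$, where $P$ is a geodesic from $o$ to $v$. Parts (a) and (b) of Theorem \ref{thmP} show that there are at most $CL_*$ of them. Thus $\Delta_L\le CL_*$.

This gives \eqref{param} in both cases, and proves the upper bound in Theorem \ref{thmD}. \qed

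\subsection{The upper bound on the skeleton}

Here $M=\HH^d$ and $q=\lceil d/2\rceil$. The \emph{star} $\St(v)$ is the set of simplices containing $v$. It induces the graph of the polytope $C_v$. Let $\E_v(f)$ be the part of $\E(f)$ that comes from the edges inside $\St(v)$. Each edge of $\Sk$ lies in $d$ stars, so $\sum_v\E_v(f)=d\,\E(f)$.

We use two results on polytopes. The first is that $N$ points of $\RR^d$ in general position have at most $CN^q$ Delaunay simplices \cite{Klee}, a consequence of the upper bound theorem. Spheres in the Poincar\'e ball are Euclidean spheres, and a sphere that is empty for $\N$ is empty for every subset of $\N$. Hence
\begin{equation}\label{ubt}
\text{a finite set $Y\subset\N$ contains at most $C|Y|^q$ simplices.}
\end{equation}

The second is Larman's bound \cite{Larman}, in the abstract form of \cite{EHRR}. \emph{Let $\mathcal L_0,\dots,\mathcal L_j$ be disjoint nonempty families of $(d+1)$-subsets of an $N$-element set. Suppose that, for every set $F$, the indices $i$ for which some member of $\mathcal L_i$ contains $F$ form an interval. Then $j+1\le2^dN$.}

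The simplices containing a given nonempty set $F$ are the vertices of a face of the tiling, so they induce a connected subgraph. Larman's bound therefore applies to the spheres about a simplex, both in $\Sk$ and in a star. It gives the following two facts.
\begin{gather}
\text{The simplices in a ball of radius $j$ of $\Sk$ contain at least $2^{-d}(j+1)$ points in all.}\label{larman1}\\
\text{The graph induced on $\St(v)$ has diameter at most $C\deg v$.}\label{larman2}
\end{gather}

\begin{lemma}\label{lemres}
Let $d\ge3$ and $P\in\Pi_L$. Then $P$ contains at most $CL_*^q$ simplices. Every $f\ge0$ supported on these simplices satisfies $\max f^2\le CL_*\E(f)$.
\end{lemma}

\begin{proof}
At most $L^{3/2}$ simplices of $P$ contain a point of degree less than $L^{1/(2d)}$. By Theorem \ref{thmP}(b), the others are contained in a set of $CL_*$ points. Since $q\ge2$, the first claim follows from \eqref{ubt}.

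For the second claim, normalize so that $\max f=f(\sigma)=1$. We may assume that $\E(f)\le1/L_*$. For $s>0$, let $V_s\subset P$ be the union of the simplices on which $f>s$. Let $T_s$ be the set of $v\in V_s$ whose star also contains a simplex on which $f\le s$. Every neighbour of a point of $V_s\setminus T_s$ is in $V_s$, so $\partial(V_s\setminus T_s)\subset T_s$.

By \eqref{larman2}, the oscillation of $f$ on $\St(v)$ is at most $(C\deg(v)\E_v(f))^{1/2}$. The Cauchy--Schwarz inequality and Lemma \ref{lemiso} give
\[
\int_0^{1/2}|T_s|\,ds\le C\Big(\sum_{v\in P}\deg v\Big)^{1/2}\E(f)^{1/2}\le CL_*^{1/2}.
\]
So $|T_s|\le\sqrt L$ for some $s\in(0,1/2)$. For this $s$, Theorem \ref{thmP}(c) gives $|V_s|\le CL_*$.

On the other hand, $f\ge1/2$ on all simplices within distance $1/(4\E(f))$ of $\sigma$, again by Cauchy--Schwarz. By \eqref{larman1}, $|V_s|\ge c/\E(f)$. Thus $\E(f)\ge c/L_*$.
\end{proof}

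We now check \eqref{param}. Let $W$ be the set of simplices that meet $\G$, and let $\Lambda$ be the set of simplices contained in $\BB_L$. It suffices to consider $f\ge0$.

\emph{Hypothesis (i).} For $v\in\G$ put $g(v)=\max_{\St(v)}f$. These stars are connected and have bounded size, and the stars of adjacent points intersect. So $(g(u)-g(v))^2\le C(\E_u(f)+\E_v(f))$ for adjacent $u,v\in\G$. By \eqref{hardy} and the bound on the degrees in $\G$,
\begin{equation}\label{hardyS}
\sum_{\sigma\in W}f(\sigma)^2\le C\sum_{v\in\G}g(v)^2\le C\E(f).
\end{equation}

\emph{Hypothesis (iii).} The union of the simplices of a path that leaves $\Lambda$ is a polyomino containing $o$, with more than $L$ points. At least $L/2$ of its points are in $\G$. So the path contains at least $L/(2d+2)$ simplices of $W$.

\emph{Hypothesis (ii) for $d\ge3$.} Let $f$ be supported in $\Lambda$. Each simplex of $\Lambda\setminus W$ is contained in a component $K$ of $\D\setminus\G$ that meets $\BB_L$. Let $K'$ be a finite connected subset of $K$ that meets $\BB_L$. Joining it to $o$ by a geodesic and applying Lemma \ref{lemgood}(iii) gives $|K'|\le(L+|K'|)/2$. Hence $|K|\le L$, and $K$ is contained in a member of $\Pi_{2L}$.

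Let $\mathcal K$ be the set of simplices contained in $K$. All its outer neighbours in $\Sk$ belong to $W$. Let $a_K$ be the maximum of $f$ over these neighbours, and put $f_K=(f-a_K)_+\mathbf 1_{\mathcal K}$. Then $\E(f_K)$ is at most the part of $\E(f)$ that comes from the edges meeting $\mathcal K$. These sets of edges are disjoint for distinct $K$, so $\sum_K\E(f_K)\le\E(f)$. A simplex has $d+1$ neighbours, so $\sum_Ka_K^2\le C\E(f)$ by \eqref{hardyS}. Lemma \ref{lemres} gives
\[
\sum_{\sigma\in\mathcal K}f(\sigma)^2\le CL_*^q\big(a_K^2+L_*\E(f_K)\big).
\]
Summing over $K$ and adding \eqref{hardyS}, we get $\sum f^2\le CL_*^{q+1}\E(f)$.

\emph{Hypothesis (ii) for $d=2$.} Let $\mathcal A\subset\Lambda$, and let $V$ be the union of its simplices. Let $T$ be the set of points of $V$ whose star is not contained in $\mathcal A$. Stars are connected, so each point of $T$ lies in a simplex of $\partial\mathcal A$, and $|T|\le3|\partial\mathcal A|$. Also $\partial(V\setminus T)\subset T$. By \eqref{ubt} and Lemma \ref{lemiso},
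\[
|\mathcal A|\le C|V|\le CL_*|T|\le CL_*|\partial\mathcal A| .
\]
Lemma \ref{lemalon} gives $\sum f^2\le CL_*^2\E(f)$.

This proves the upper bound in Theorem \ref{thmS}. \qed

\subsection{The lower bounds}

Let $M$ be general again, and keep $q=\lceil d/2\rceil$. The following lemma is proved in Section \ref{secgeom}.

\begin{lemma}\label{lemtrap}
For every large $n$ and every $y\in M$ there is an event of probability at least $e^{-Cn\log n}$, determined by $\N\cap B(y,1)$, on which this ball contains a \emph{trap}. A trap consists of $n$ points of $\N$ of level $-1$, and $d+1$ points of each level $0,1,\dots,n$, with the following properties.
\begin{itemize}
\item[(i)] Every neighbour of a point of level $k<n$ belongs to the trap and has level $k-1$, $k$ or $k+1$.
\item[(ii)] The tiles of any $q$ points of level $-1$ have a common point.
\end{itemize}
\end{lemma}

Let $\ell=C_1n\log n$. By \eqref{G2}, the ball $B(0,\ell)$ contains at least $ce^{h\ell}$ sites. The events of Lemma \ref{lemtrap} at distinct sites are independent. If $C_1$ is large, the Borel--Cantelli lemma shows that almost surely, for all large $n$, there is a trap in $B(0,\ell+1)$.

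\emph{Reaching the trap.} By Theorem \ref{thmP}(d), each point of the trap is joined to $o$ by a geodesic $P$ of $\D$ with at most $C\ell$ vertices. No vertex is adjacent to more than three vertices of a geodesic. So Theorem \ref{thmP}(a) gives
\[
\sum_{v\in P}\deg v\le3|\overline P|\le C\ell .
\]
The walk on $\D$ follows $P$, in either direction, with probability at least $\prod_{v\in P}(\deg v)^{-1}\ge e^{-C\ell}$. When $M=\HH^d$, we move through the stars of the vertices of $P$ and use \eqref{larman2}. This shows that every simplex meeting the trap is within distance $C\ell$ of $x_0$ in $\Sk$. For both graphs we may therefore take $a=e^{-C\ell}$ in Lemma \ref{lemlower}.

\emph{Staying in the trap.} Define $f_0=1$ on level $-1$, $f_0=1-k/n$ on level $k\ge0$, and $f_0=0$ off the trap. By (i), $\E(f_0)\le(d+1)^2/n$. We have $\langle f_0,f_0\rangle\ge n$. If $d\ge3$, the points of level $-1$ are pairwise adjacent by (ii), so $\langle f_0,f_0\rangle\ge n(n-1)$. With $\beta$ as in Theorem \ref{thmD}, we obtain $\E(f_0)\le Cn^{-\beta}\langle f_0,f_0\rangle$.

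On $\Sk$, put $f(\sigma)=\min_{v\in\sigma}f_0(v)$. Suppose that $\sigma\sim\tau$ and $f(\sigma)>f(\tau)$. By (i), the difference is at most $1/n$, and $\tau$ is contained in two consecutive nonnegative levels. There are at most $Cn$ such $\tau$, so $\E(f)\le C/n$. By (ii), every set of $q$ points of level $-1$ lies in a simplex, and by (i), $f=1$ on that simplex. Hence $\langle f,f\rangle\ge cn^q$ and $\E(f)\le Cn^{-(q+1)}\langle f,f\rangle$.

In both cases the support has at most $Cn^{d+1}$ elements. Lemma \ref{lemlower} gives
\[
p_{2t}(x_0,x_0)\ge\exp\big(-Cn\log n-Ctn^{-\beta}\big).
\]
The choice $n=\lceil(t/\log t)^{1/(\beta+1)}\rceil$ completes the proofs of Theorems \ref{thmD} and \ref{thmS}. \qed

\subsection{General stationary graphs: proof of Proposition \ref{propG}}

We attach pipes to a tree, as in the examples of \cite{Virag}, but we place the long pipes at vertices of large degree.

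Let $\xi\ge2$ be an integer random variable with $\PP(\xi=j)$ proportional to $j^{-4}$. Let $T$ be the augmented Galton--Watson tree, in which the degrees are independent copies of $1+\xi$. Its law is the degree-biased version of a unimodular law \cite{AL}. Form $G$ by attaching to each $v\in T$ a pendant path with $\deg_Tv$ new vertices.

The degrees in $G$ of $v$ and of its pipe add up to $3\deg_Tv$. Choose the root $x_0$ among the root of $T$ and its pipe, with probability proportional to the degree in $G$. The result is again the degree-biased version of a unimodular law, and is therefore stationary. Since $\xi$ has finite mean, $G$ has finite mean degree and at most exponential growth.

Let $S$ be a finite connected set containing the root of $T$, and put $\Sigma=\sum_{v\in S\cap T}\deg_Tv$. The degrees in $S$ add up to at most $3\Sigma$. At least $\Sigma-2|S\cap T|\ge\Sigma/3$ edges leave $S$. So $G$ has positive anchored expansion.

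Keeping the first two children of each vertex gives a binary subtree of $T$. By Markov's inequality and the Borel--Cantelli lemma, almost surely for all large $k$, the product of the $G$-degrees is at most $e^{Ck}$ along each of its $2^k$ paths from the root to depth $k$. Since $\PP(\xi\ge2^{k/4})\ge c2^{-3k/4}$, almost surely for all large $k$, one of these paths ends at a vertex $v$ whose pipe is longer than $2^{k/4}$.

Take $k=\lceil4\log_2t\rceil$. The walk can go from the root of $T$ to $v$, make an excursion of exactly $2t$ steps in the pipe, and come back. Such an excursion cannot reach the end of the pipe, so once the pipe is entered it has probability at least $ct^{-3/2}$. The whole trajectory has probability at least $t^{-C}$. Monotonicity along even times gives the claim for the root of $T$. Moving the root to $x_0$ costs only a factor independent of $t$. \qed

\section{Appendix}

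\subsection{Proof of Lemma \ref{lemchain}}\label{secchain}

A Poisson variable $Z$ of mean $\lambda$ satisfies $\PP(Z\ge s)\le\exp(\lambda e^u-us)$ for all $u>0$. This has the following consequence for each fixed $a\ge1$.
\begin{quote}
$(\ast)$ Consider a deterministic family of at most $e^{am}$ sets, each of volume at most $ame^{-u}$. With probability at least $1-e^{-m}$, none of them contains more than $C(a)m/u$ points of $\N$.
\end{quote}
We apply $(\ast)$ for each integer $R\le m$. The failure probabilities are summable over $R$ and $m$.

For (i), there are at most $e^{Cm}$ pairs $(\A,\A')$, and $\vol\Bl(\A')\le Cme^{-R}$. Apply $(\ast)$ with $u=1+R$. Real values of $R$ are handled by rounding down, and $\A'$ is empty if $R>m$.

For (ii), put $\eta=e^{-hR/(2d)}$ and fix a maximal $\eta$-separated set $\Z_\eta\subset M$. Call $Y\subset\Z_\eta$ \emph{admissible} for $\A$ if $Y^{R-\eta}\subset\Bl(\A)$. For such $Y$, \eqref{G1} and \eqref{G2} give
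\[
|Y|\le C\eta^{-d}\vol Y^1\le C\eta^{-d}me^{-hR}\le k:=C_2me^{-hR/2}.
\]
If $C_2$ is large enough, we also have $|\Z_\eta\cap\Bl(\A)|\le N:=C_2me^{hR/2}$. So the number of admissible sets is at most
\[
(eN/k)^k=\exp\big(C_2me^{-hR/2}(1+hR)\big)\le e^{Cm},
\]
uniformly in $R$. By \eqref{G3}, the \emph{shell} $Y^{R+\eta}\setminus Y^{R-\eta}$ of an admissible set has volume at most $C\eta m$. Apply $(\ast)$ with $u=hR/(2d)$ to all these shells, for all $\A\in\Phi_m$. Each of them then contains at most $Cm/R$ points.

Finally, let $X$ be the set of all $x$ with $B(x,R)\subset\Bl(\A)\setminus\N$, and put $Y=\Z_\eta\cap X^\eta$. Then $Y^{R-\eta}\subset X^R\subset\Bl(\A)\setminus\N$, so $Y$ is admissible. Every point counted in (ii) lies in $Y^{R+\eta}$, and hence in the shell of $Y$. \qed

\subsection{Two geometric lemmas}\label{secgeom}

\begin{proof}[Proof of Lemma \ref{lemtrap}]
The dense part of the trap is the classical configuration on the moment curve. We need to check that it survives perturbations of polynomial size.

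\emph{The pattern.} Let $e_0,\dots,e_d$ be unit vectors at the vertices of a regular simplex in $\RR^d$. Then $\alpha(x):=\max_i x\cdot e_i\ge|x|/d$. For $0\le k\le n$, put $r_k=1+k/n$. The pattern points of level $k$ are $r_ke_0,\dots,r_ke_d$. Let $\Gamma(s)=(s,s^2,\dots,s^d)$. The pattern points of level $-1$ are $\theta\Gamma(j/n)$ for $1\le j\le n$. Here $\theta=\theta(d)>0$ is small, so that in particular these points have norm at most $1/(5d)$.

Put $\delta=n^{-2q}$ and $\phi(x)=\exp_y(\delta x)$, identifying $T_yM$ with $\RR^d$. Consider the event that $\N\cap B(y,20d\delta)$ consists of exactly one point $v_p$ in each of the balls $B(\phi(p),\delta^3)$, where $p$ runs over the pattern. These balls are disjoint, so by \eqref{G1} the event has probability at least $e^{-Cn\log n}$.

By bounded geometry, $\phi/\delta$ distorts distances by a factor $1+O(\delta^2)$ on $\{|x|\le20d\}$. Suppose that $|x|\le4d$. Then $\phi(x)$ lies only in tiles of points $v_p$, and
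\begin{equation}\label{near}
\phi(x)\in C_{v_p}\quad\Longrightarrow\quad|x-p|^2\le|x-p'|^2+O(n^{-4q})\quad\text{for every pattern point }p'.
\end{equation}

\emph{Property (i).} Write $\alpha=\alpha(x)$. The minimum of $|x-p|^2-|x|^2$ over level $k\ge0$ is $(r_k-\alpha)^2-\alpha^2$. Suppose that $\phi(x)$ is in a tile of level $k\ge0$. Comparing with the adjacent levels in \eqref{near} gives
\[
\alpha\le r_k+\frac2{3n}\quad\text{if }k<n,\qquad\qquad\alpha\ge r_k-\frac2{3n}\quad\text{if }k>0 .
\]
Suppose instead that $\phi(x)\in C_{v_p}$ with $p$ of level $-1$. Then $|x-p|^2-|x|^2\ge-2\alpha/5$. Comparing with level $0$ gives $-2\alpha/5\le1-2\alpha+o(1)$, and so $\alpha<1$.

Consequently two tiles that contain $\phi(x)$ have levels differing by at most one. If $|x|=4d$, then $\alpha\ge4$, so only level $n$ occurs. Tiles are connected, so those of level less than $n$ are contained in $\phi(\{|x|<4d\})$. This proves (i).

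\emph{Property (ii).} Put $Q(s)=|\Gamma(s)|^2=\sum_{j=1}^ds^{2j}$. For a polynomial $g(s)=\sum_{j=0}^dg_js^j$, put $x(g)=(g_1,\dots,g_d)/2$. Then $|x(g)-\Gamma(s)|^2$ equals $Q(s)-g(s)$ plus a term that does not depend on $s$.

Fix distinct nodes $s_1,\dots,s_q$ in the grid $\{1/n,\dots,1\}$. Let $H$ be the Hermite interpolant of $Q$ with a double node at each $s_i$. It has degree at most $2q-1\le d$, and Newton's formula bounds its coefficients by a constant depending only on $d$. Since $Q^{(2q)}\ge(2q)!$ on $[0,1]$, the remainder formula gives
\[
Q(s)-H(s)\ge\prod_{i=1}^q(s-s_i)^2\ge n^{-2q}
\]
at all other grid points.

Let $\lambda_1,\dots,\lambda_q$ be the Lagrange basis polynomials for the nodes. Their coefficients are $O(n^{q-1})$. For a probability vector $a=(a_1,\dots,a_q)$, put $g_a=H+n^{-3q}\sum_ia_i\lambda_i$. Then $Q-g_a$ equals $-n^{-3q}a_i$ at $s_i$, and is positive at the other grid points. Choose $\theta$ so that also $|\theta x(g_a)|\le1/(5d)$. The points of nonnegative level are then much farther from $\theta x(g_a)$ than those of level $-1$.

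Since $\max_ia_i\ge1/q$, \eqref{near} shows that $\phi(\theta x(g_a))$ lies in the tile corresponding to some node $s_i$ with $a_i>0$. Tiles are closed, and this point depends continuously on $a$. By the Knaster--Kuratowski--Mazurkiewicz lemma, for some $a$ it lies in all $q$ tiles.
\end{proof}

\begin{lemma}\label{lemplanar}
Almost surely, whenever $u\sim v$, some point belongs to $C_u\cap C_v$ and to no other tile. If $d=2$ and $M$ is simply connected, then $\D$ is almost surely planar.
\end{lemma}

\begin{proof}
Minimizing geodesics do not branch. So if $x\in C_v$, every point other than $x$ on a minimizing geodesic from $x$ to $v$ belongs to $C_v$ only.

Fix a configuration containing $v$. Let $O$ be the union of the open balls $B(x,\dist(x,v))$ over $x\in C_v$, and add a new point $u$. If $u\in O$, some $x\in C_v$ is closer to $u$ than to $v$. A minimizing geodesic from $x$ to $v$ then contains a point equidistant from $u$ and $v$, and this point has the required property. If $u\notin O$ and the new tiles of $u$ and $v$ meet, then $u$ lies on the boundary of a ball contained in $O$. The set of such $u$ is disjoint from $O$, so it has no Lebesgue density point and has volume zero. The Mecke formula now gives the first claim.

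For the second claim, choose such a point for each edge $\{u,v\}$, and join it to $u$ and to $v$ by minimizing geodesics. By non-branching, the arcs of distinct edges meet only at their endpoints. So $\D$ embeds in $M$, which is homeomorphic to the plane.
\end{proof}

\end{document}
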